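\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newenvironment{pf}[1][Proof]{\par\medskip\noindent{\bf #1:}\ }{\hfill$\Diamond$\par\medskip}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Si}{\Sigma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HF}{\widehat{HF}}

\begin{document}
\title{Heegaard-Floer Homology and the Heegaard Genus of String Links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In \cite{Rob} L. Roberts attaches a Heegaard-Floer group $\HF(Y,\Gamma)$ to a
$d$-based link $\Gamma$ in a closed, oriented three manifold $Y$, and in particular a
group $\HF(S)$ to a string link $S$ in $D^2\times I$. His main theorem says that this
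group, split according to $Spin^c$ structure and filtration index, is an isotopy
invariant. He also identifies its Euler characteristic with the torsion of $S$, and
shows that a braid has homology of rank one.

The group is the sutured Floer homology of the exterior \cite{Ju1}, and more has since
been learned about what it detects. By work of Y. Ni and A. Juh\'asz, only braids have
rank one \cite{Ni,Ju2,Ju3}. Juh\'asz proved that a $k$-stranded string link has rank at
least $k+1$, unless its exterior splits along a product annulus or a horizontal surface
\cite{Ju3}. An extremal summand of rank one detects a depth one foliation, by
I. Altman, S. Friedl and Juh\'asz \cite{Alt,AFJ}. There are classification theorems for
sutured manifolds and tangles of rank two \cite{BS,LY,BD}. A string link in $D^2\times I$
has odd rank, however, and to our knowledge rank three is understood only for one
strand, where it characterizes the trefoils \cite{HW}.

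In this paper we show that the invariant bounds the genus of a Heegaard diagram
{\em from above}. We then use the bound to recover string links from their homology.
Floer homology is taken with $\Z/2\Z$ coefficients throughout.

A $d$-based link with $k$ components is presented by a multi-point Heegaard diagram
$(\Si,\al,\be,z_0,\ldots,z_k)$, where $z_0$ is the point called $w$ in \cite{Rob}. Let
$g(\Gamma)$ be the least genus of such a diagram. The flow lines through the marked points
form a graph $\Theta(\Gamma)$ with two vertices and $k+1$ edges. We call its exterior, $M$,
the exterior of $\Gamma$. The indices of $\HF(Y,\Gamma)$ form an affine space over $H_1(M)$.
A class $\phi\in H^1(M;\Z)$ thus assigns an integer $A_\phi$ to each index, up to a common
additive constant. For a string link in $D^2\times I$, this is simply an integral linear
function of the index $\overline v\in\Z^k$.

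\begin{defn}
The {\em width} $W(\phi)$ is the difference between the largest and smallest values of
$A_\phi$ at which the homology is non-zero. The class $\phi$ is {\em monic} if the summand
at one of these two values is one dimensional.
\end{defn}

\begin{thm}\label{thm:bound}
Let $\Gamma$ be a $d$-based link in $Y$ with irreducible exterior. Then
$$g(\Gamma)\leq W(\phi)\qquad\text{for every monic class }\phi.$$
\end{thm}

There is no restriction on $Y$, on $k$, or on the homology classes of the components, and
neither hypothesis can be dropped. For a fibered knot the theorem is the classical bound by
twice the Seifert genus. The closest general result is that of K. Baker and
F. Manjarrez-Guti\'errez \cite{BM}, who bound the handle number of a sutured manifold using
the size of a decomposing surface. The homology does not supply that size: the width is
only a {\em lower} bound for the sutured Thurston norm, and can be strictly smaller
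\cite{FJR}. We use two surfaces instead, dual to $\phi$ and $-\phi$, and count their
tangencies.

The bound is sharp in every genus. Say that $\Gamma'$ {\em extends} $\Gamma$ if $\Gamma$ is
obtained from $\Gamma'$ by deleting components.

\begin{thm}\label{thm:formula}
For every $d$-based link $\Gamma$, the genus $g(\Gamma)$ is the least width of a monic class,
taken over all extensions of $\Gamma$ with irreducible exterior. In particular, the Heegaard
genus of $Y$ is the least width of a monic class, taken over all $d$-based links in $Y$ with
irreducible exterior.
\end{thm}

A genus one diagram can be simplified until its differential vanishes, so classes of width
one lead to detection results. The first concerns the rank in Juh\'asz's lower bound.
A {\em region} of a diagram is a component of $\Si-\al-\be$.

\begin{thm}\label{thm:simplex}
Let $\Gamma$ be a $d$-based link in $Y$ with $k\geq1$ components and irreducible exterior
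$M$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\HF(Y,\Gamma)$ has dimension $k+1$, and the differences of the indices in which
it is non-zero generate $H_1(M)$.
\item[(ii)] $\Gamma$ has a genus one diagram in which every region is a disc containing
exactly one marked point.
\end{enumerate}
\end{thm}

As in \cite{Rob}, we consider string links up to isotopies which may move the endpoints
within each end of $D^2\times I$. The {\em reverse} of a string link is found by turning it
upside down. This replaces $(\Si,\al,\be)$ by $(-\Si,\be,\al)$, and so does not change the
homology.

\begin{thm}\label{thm:detect}
Every string link in $D^2\times I$ with a genus one diagram, for instance every
$(1,1)$-knot, extends to a string link $S^+$ which is determined by its homology: any string
link with the same relatively indexed homology is $S^+$ or its reverse.
\end{thm}

Finally, we settle rank three for any number of strands. The standard genus one diagrams of
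the right- and left-handed trefoils have three intersection points. Their regions are two
bigons and an octagon. Given disjoint, non-empty subsets $I,J\subset\{0,\ldots,k\}$, put the
$z_a$ with $a\in I$ in one bigon, those with $a\in J$ in the other, and the rest in the
octagon. Call the resulting string links $S_+(I,J)$ and $S_-(I,J)$.

\begin{thm}\label{thm:three}
A string link $S$ in $D^2\times I$ has $\dim\HF(S)=3$ if and only if it is one of the
$S_\pm(I,J)$. There are exactly $3^{k+1}-2^{k+2}+1$ of these with $k$ strands, and each is
determined by its homology, with its indices and absolute grading.
\end{thm}

\noindent{\bf Note:} Two natural strengthenings are not proved here. Consider a string link
in $D^2\times I$ whose exterior does not split along a product annulus or a horizontal
surface. We do not know whether dimension $k+1$ alone implies (ii) of
Theorem \ref{thm:simplex}; we prove this only for $k=2$. Nor do we know whether
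Theorem \ref{thm:detect} holds in higher genus.

\medskip
\noindent{\bf Summary by section:} Section \ref{sec:sutured} translates to sutured manifolds
and states the results we quote. In section \ref{sec:torus} a monic class gives a fibration,
and we position a second surface relative to it. Section \ref{sec:bound} proves
Theorem \ref{thm:bound}, and section \ref{sec:marked} proves Theorem \ref{thm:formula}.
Theorems \ref{thm:simplex} and \ref{thm:detect} are proved in section \ref{sec:one}, and
Theorem \ref{thm:three} in section \ref{sec:three}.

\section{String Links and Sutured Manifolds}\label{sec:sutured}

\subsection{The Exterior}

The boundary of $M$ is a connected surface of genus $k$. It consists of two $(k+1)$-holed
spheres $R_-$ and $R_+$ around the vertices of $\Theta(\Gamma)$, and a union $\ga$ of annuli
around the edges. The cores of the annuli are meridians $\mu_0,\ldots,\mu_k$, whose sum is zero
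in $H_1(M)$. The pair $(M,\ga)$ is a balanced sutured manifold.

Removing small discs about the marked points turns a multi-point diagram on $\Si$ into a sutured
diagram for $(M,\ga)$ on a surface $\Si^\circ$. Every sutured diagram arises in this way, and the
two chain complexes coincide. Thus
$$\HF(Y,\Gamma)=SFH(M,\ga),$$
and $g(\Gamma)$ is the least number of $\al$-curves in a sutured diagram. The indices are the
relative $Spin^c$ structures. The difference of the indices of generators ${\bf x}$ and ${\bf y}$
is the class in
$$H_1(M)=H_1(\Si^\circ)/\langle\al,\be\rangle$$
of a cycle running from ${\bf x}$ to ${\bf y}$ along $\al$ and back along $\be$. If a domain
$\mathcal D$ joins the generators, this class is $\pm\sum n_{z_a}(\mathcal D)\mu_a$, which recovers
the filtration index of \cite{Rob}.

When $Y=S^3$, the exterior is irreducible, $H_2(M)=0$, and $\mu_1,\ldots,\mu_k$ is a basis for
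$H_1(M)$. The oriented sutured manifold, with its annuli labelled, determines the string link.

\subsection{Background}

From here through Theorem \ref{thm:sutured}, $(M,\ga)$ may be any irreducible, balanced sutured
manifold with connected boundary. Width and monic classes are defined as before.

Call a nowhere zero vector field {\em adapted} if it points inward along $R_-$, outward along $R_+$,
and runs up the interval factor of the annuli $\ga$. Such a field $V$ determines a relative $Spin^c$
structure $[V]$. The difference of two structures, in $H^2(M,\partial M)\cong H_1(M)$, is the
primary obstruction to a homotopy between the fields. Let $T$ be a decomposing surface, and write
$M_T$ for the result of decomposing along it. A $Spin^c$ structure is {\em outer} for $T$ if it has
a representative which is nowhere opposite to the positive normal of $T$. Along $\partial T$ we
always take the field to be tangent or positively transverse to $T$. This is a convex condition, so
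the choice does not matter.

We use the following results.
\begin{enumerate}
\item[(A)] An irreducible, balanced sutured manifold is taut if and only if $SFH\neq0$. It is a
product if and only if $\dim SFH=1$. See \cite[Proposition 9.18]{Ju1},
\cite[Theorems 1.4 and 9.7]{Ju2} and \cite{Ju3}.
\item[(B)] If $(M,\ga)$ is taut, every non-zero class in $H^1(M;\Z)$ is dual to a groomed
decomposing surface $T$ with $M_T$ taut. A balanced sutured manifold which decomposes to a taut
one is itself taut. See \cite[Lemmas 0.7 and 0.4]{Gab}.
\item[(C)] Let $T$ be groomed, without closed components, and dual to $\phi$, with $M_T$ taut. Then
$SFH(M_T)$ is the non-zero summand of $SFH(M,\ga)$ on which $A_\phi$ is least, and every structure
which is outer for $T$ has this least value of $A_\phi$. (This fixes our sign convention for
$A_\phi$.) Moreover, $T$ can be isotoped, without changing $M_T$ or the outer structures, until each
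component of $\partial T$ meets both $R_-$ and $R_+$. See
\cite[Theorem 1.3, Lemmas 3.10 and 4.5]{Ju2} and \cite[Section 4]{Ju3}.
\end{enumerate}
The word ``groomed'' serves only to pass from (B) to (C). Following \cite{Ju2}, call $T$ {\em good}
if it has no closed components and each component of $\partial T$ meets both $R_-$ and $R_+$. A good
surface meets each of $R_-$, $R_+$ and $\ga$ in arcs.

\subsection{The Two Surfaces of a Monic Class}

The use of the Euler characteristic to avoid a hypothesis on $H_2(M)$ is taken from \cite{AFJ}.

\begin{lemma}\label{lem:surfaces}
Let $\phi\neq0$ be monic, with the one dimensional summand at the least value of $A_\phi$. There are
good surfaces $T$ and $T'$, dual to $\phi$ and $-\phi$, such that $M_T$ is a product and $T'$ is
incompressible. If $\mathfrak s$ is outer for $T$ and $\mathfrak s'$ is outer for $T'$, then
$A_\phi(\mathfrak s')-A_\phi(\mathfrak s)=W(\phi)$, and such an $\mathfrak s'$ exists.
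\end{lemma}

\begin{pf}
By (A), $M$ is taut. Let $T$ and $T'$ be given by (B). We first remove their closed components.

Let $\widetilde M$ be the $\Z$-cover determined by $\phi$. A sutured diagram gives a chain complex
$C_2\to C_1$ for $(\widetilde M,\widetilde R_-)$, whose boundary map is a square matrix over
$\Z[t^{\pm1}]$. Up to a unit, its determinant is the Euler characteristic of $SFH$ graded by $A_\phi$
\cite{FJR}. This is non-zero, as one of its coefficients is $\pm1$. Hence
$H_2(\widetilde M,\widetilde R_-)=0$, and so $H_2(\widetilde M)=0$. The class $\phi$ vanishes on any
closed component of $T$ or $T'$, since that component can be pushed off the surface. The component
therefore lifts to $\widetilde M$, and is null-homologous in $M$. Discard all such components. The
decompositions remain taut by the second part of (B).

Now (C) makes the surfaces good and, since $A_{-\phi}=-A_\phi$, gives the statement about outer
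structures. By (C) and (A), $M_T$ is a product. Finally, the boundary of a compressing disc for $T'$
would bound a disc in $R_\pm(M_{T'})$, by tautness. That disc contains no component of $\partial T'$,
because each of these meets the sutures. It thus lies in $T'$, so $T'$ is incompressible.
\end{pf}

\section{Surfaces in a Mapping Torus}\label{sec:torus}

We need a form of the general position theorem of R. Roussarie and W. Thurston \cite{Rou,Thu} for
surfaces whose boundary crosses the sutures. As the boundary conditions matter, we give a proof.

\subsection{Surfaces in a Product}

Let $P$ be a compact, oriented surface with no closed components. A subset of $P\times[0,1]$ is
{\em vertical} if it is a union of intervals $\{x\}\times[0,1]$. The {\em ends} are $P\times\{0\}$ and
$P\times\{1\}$. By \cite[Proposition 3.1]{Wal}, a connected, incompressible surface whose boundary
lies in one end is parallel into that end.

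\begin{lemma}\label{lem:product}
Let $Q\subset P\times[0,1]$ be a compact, oriented, properly embedded, $\pi_1$-injective surface which
is vertical near $\partial P\times[0,1]$. Suppose that every component of $Q$ meets both ends. Then $Q$
is isotopic, relative to a neighborhood of the boundary, to a surface on which all critical points of
the height function are non-degenerate saddles.
\end{lemma}

\begin{pf}
We may allow isotopies which move $\partial Q$ within the ends, since their traces can be inserted in
collars of the ends without adding critical points. By a $\partial$-compression we mean a boundary
compression into one end, along an arc of $Q$ which is not parallel to an arc of $\partial Q$ in that
end.

Suppose first that there is no $\partial$-compression. Cut $P$ into discs along arcs, and isotope $Q$ to
meet the rectangles over these arcs in as few components as possible. Innermost circle and outermost arc
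arguments show that all the intersections are arcs from bottom to top. The pieces of $Q$ in the resulting
balls are discs, each with a positive, even number of vertical sides. If some piece had four or more,
then one such piece could be compressed in its ball along an arc joining two different bottom edges. Both
sides of that arc reach the top, so this would be a $\partial$-compression of $Q$. Hence every piece is a
rectangle, and $Q$ can be made vertical.

In general we induct on $c(Q)=\frac12 m-\chi(Q)$, where $m$ is the number of vertical arcs in
$\partial Q$. This is non-negative, since a disc which meets both ends has at least two vertical arcs.
Suppose there is a $\partial$-compression, say into the bottom, with result $Q_1$. Then $Q_1$ is
$\pi_1$-injective and $c(Q_1)=c(Q)-1$. We recover $Q$ from $Q_1$ by attaching a band along the bottom.
That is, $Q$ is isotopic to a copy of $Q_1$ in $P\times[\frac12,1]$ together with a cobordism with one
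saddle in $P\times[0,\frac12]$. It is therefore enough to choose the $\partial$-compression so that every
component of $Q_1$ meets both ends.

This holds if the arc is non-separating. If it fails, the arc cuts off a component $Q_0$ of $Q_1$ with
boundary in the bottom, and $Q_0$ is not a disc. Then $Q_0$ cuts off a product region
$X\cong Q_0\times I$. The other components of $Q_1$ reach the top, so they miss $X$. The band joins $Q_0$
to one of them, so it also lies outside $X$. Choose a non-separating arc $\delta\subset Q_0$ with ends
away from the band. Then $\delta\times I\subset X$ is a $\partial$-compression of $Q$ along a
non-separating arc, and we use it instead.
\end{pf}

\subsection{Removing Centers}

\begin{lemma}\label{lem:saddles}
Let $T$ be a good surface dual to $\phi$ such that $M_T$ is a product, and let $T'$ be a good,
incompressible surface. After isotopies through decomposing surfaces, there are an adapted field $V$ and
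a closed $1$-form $\omega$ in the class $\phi$ such that:
\begin{enumerate}
\item $V$ is positively transverse to $T$, and $\omega(V)>0$ everywhere;
\item $V$ is tangent to $T'$ near $\partial M$;
\item every zero of $\omega|_{T'}$ is a non-degenerate saddle.
\end{enumerate}
\end{lemma}

\begin{pf}
Slant the arcs of $T\cap\ga$, and choose $V$ near $\partial M\cup T$ to be adapted and positively
transverse to $T$. The product structure on $M_T$ extends $V$ over $M$, and provides a function on $M$ cut
along $T$ which increases along $V$. Cutting it off near $T$ gives a function $f$ on $M$ with $df(V)>0$
outside a thin collar of $T$. Let $\omega_0$ be a Thom form for $T$ with $\omega_0(V)\geq0$ everywhere and
$\omega_0(V)>0$ on the closure of this collar. For small $\epsilon>0$, the form
$\omega=\omega_0+\epsilon\,df$ satisfies (1). Rescale $V$ so that $\omega(V)=1$; then $\omega$ is invariant
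under the flow. An isotopy of $T'$ near $\partial M$ gives (2).

Now attach infinite collars, to form
$$M^+=\big(R_-\times(-\infty,0]\big)\cup M\cup\big(R_+\times[0,\infty)\big).$$
Extend $V$ as the coordinate field on the collars, and extend $\omega$ and $T'$ by the flow. Call the
extended surface $T^+$. Integrating $\omega$ gives a map $p:M^+\to\R/\Z$, and we may assume that $0$ is a
regular value of $p|_{T^+}$. Put $L=p^{-1}(0)$. The flow is complete, so it identifies $M^+$ cut along $L$
with $L\times[0,1]$, and $p$ with the height. No component of $L$ is closed, since $M^+$ is connected and
not closed.

Let $Q\subset L\times[0,1]$ be $T^+$ cut along $L$. Outside $M$, the surface $T^+$ consists of finitely
many half-infinite strips of flow lines, each swept out by a compact arc. Hence the components of $Q$ are
compact, all but finitely many are vertical rectangles, and $T^+\cap L$ contains finitely many closed
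curves. Minimize the number of closed curves by an isotopy of $T^+$ supported in a compact subset of the
interior of $M^+$.

No $\pi_1$-injective component of $Q$ now has its boundary in one end. For it would be parallel into that
end, and pushing the product region across $L$ would remove at least one closed curve and create none. In
particular, no closed curve of $T^+\cap L$ bounds a disc in $T^+$, as an innermost disc would be such a
component. All components of $Q$ are therefore $\pi_1$-injective, in $T^+$ and hence in $L\times[0,1]$. It
follows that each meets both ends.

Choose a compact subsurface $P\subset L$ such that $P\times[0,1]$ contains a neighborhood of the
non-vertical components, and has frontier transverse to the others. Applying Lemma \ref{lem:product} in
$P\times[0,1]$ leaves $p|_{T^+}$ with only non-degenerate saddles as critical points.

All these isotopies are supported in the interior of the union $M_r$ of $M$ with collars of some finite
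length $r$. Stretching along the flow near $R_\pm$ gives a diffeomorphism $M\to M_r$ which preserves
oriented flow lines and carries $T'$ to the original $T^+\cap M_r$. Pull back $\omega$ and the isotopy by
this map. Properties (1) and (2) persist, and (3) now holds.
\end{pf}

\section{The Genus Bound}\label{sec:bound}

Theorem \ref{thm:bound} is a special case of the following statement.

\begin{theorem}\label{thm:sutured}
Let $(M,\ga)$ be an irreducible, balanced sutured manifold with connected boundary, and let $\phi$ be monic.
Then $(M,\ga)$ has a sutured diagram with exactly $W(\phi)$ $\al$-curves and $W(\phi)$ $\be$-curves.
\end{theorem}

\begin{pf}
If $\phi=0$ then $M$ is a product, by (A). Otherwise, after replacing $\phi$ by $-\phi$ if necessary, take
$T$ and $T'$ from Lemma \ref{lem:surfaces}, and $V$ and $\omega$ from Lemma \ref{lem:saddles}. Call a zero
of $\omega|_{T'}$ {\em positive} or {\em negative} according to the sign of $\omega$ on the positive normal
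of $T'$. Let $d$ be the number of negative zeros. We show that $d$ is both the width and the number of
$\al$-curves in a diagram.

\medskip\noindent{\bf Step I: $d=W(\phi)$.}
The structure $[V]$ is outer for $T$. Choose a metric in which $V$ is the unit normal to $\ker\omega$, and
let $\nu$ be the positive unit normal of $T'$. Let $V'$ be a unit field which agrees with $V$ on
$\partial M$ and is nowhere equal to $-\nu$ on $T'$. By Lemma \ref{lem:surfaces},
$$W(\phi)=\big|\langle[V]-[V'],[T']\rangle\big|.$$
Regard $V$, $V'$ and $-\nu$ as sections of the unit sphere bundle over $T'$. The pairing on the right is the
difference between the intersection numbers of $V$ and of $V'$ with $-\nu$. The section $V'$ misses $-\nu$,
while $V$ meets it exactly at the negative zeros. At each of them the local intersection number is, up to one
overall sign, the index of the projection of $V$ to $T'$. This projection is a positive multiple of the field
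dual to $\omega|_{T'}$, so every index is $-1$. There is no cancellation, and $W(\phi)=d$.

\medskip\noindent{\bf Step II: a Morse function.}
Choose a defining function $u$ for $T'$ on a neighborhood of $T'$, positive on the positive side. Near
$\partial M$ we may take $du(V)=0$, since $V$ is tangent to $T'$ there. Near each zero of $\omega|_{T'}$ we
may arrange that there are coordinates $(x,y,u)$ in which
$$\omega=d(x^2-y^2\pm u),$$
where the sign is that of the zero. Indeed, the Morse lemma writes a local primitive $p$ of $\omega$ as
$x^2-y^2$ on $T'$, and we take $u=\pm(p-x^2+y^2)$. These local choices patch together by a partition of
unity. Fix $\delta<\frac12$ so small that the charts contain the segments $x=y=0$, $|u|\leq\delta$, and that
outside the charts $\omega$ and $du$ are linearly independent on $\{|u|\leq\delta\}$.

Let $\rho\geq0$ be a bump function supported in $(-\delta,\delta)$, with integral $1$. Its maximum exceeds
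$1$. We choose it to take the value $1$ at exactly two points $u_1<u_2$, with $\rho'(u_1)>0>\rho'(u_2)$. The
closed form $\rho(u)\,du$ is dual to $T'$, so it represents $-\phi$. Hence
$$\omega+\rho(u)\,du=dh$$
for a function $h:M\to\R$. Outside the charts $dh\neq0$. In a chart,
$$dh=2x\,dx-2y\,dy+(\rho(u)\pm1)\,du.$$
A positive zero therefore contributes no critical points. A negative zero contributes the two points
$(0,0,u_i)$, with Hessians $\mathrm{diag}(2,-2,\rho'(u_i))$. Thus $h$ is a Morse function with $d$ critical
points of index $1$, $d$ of index $2$, and no others.

Near $\partial M$ we have $dh(V)=\omega(V)>0$. On a flow collar $R_-\times[0,\epsilon]$, with coordinate $s$,
replace $h$ by $(1-\eta(s))(s-C)+\eta(s)h$, where $\eta$ rises from $0$ to $1$ and $C$ is large. The new
function still increases along $V$, and takes its minimum value on all of $R_-$. Treat $R_+$ in the same way.
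Since $V$ is tangent to $\ga$, the function now presents $(M,\ga)$ as $R_-\times I$ with $d$ one-handles and
$d$ two-handles attached. Attaching the one-handles first gives the diagram.
\end{pf}

\noindent{\bf Example:} Both hypotheses of Theorem \ref{thm:bound} are needed. A trivial string link in a ball
in the Poincar\'e homology sphere has one dimensional homology, so every class is monic of width $0$, but its
genus is $2$. If we place a trivial strand beside any string link, the new coordinate of the index has width
$0$, while the genus can be arbitrarily large.

\section{Fully Marked Diagrams}\label{sec:marked}

Call a multi-point diagram of positive genus {\em fully marked} if every region contains a marked point. Give a
corner of a region the sign $+1$ if the oriented boundary of the region passes from $\al$ to $\be$ there, and
$-1$ otherwise. The four signs alternate around each intersection point.

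\begin{lemma}\label{lem:marked}
For a fully marked diagram, the differential vanishes and $M$ is a handlebody. For each point $x\in\al\cap\be$
in $\Si$ there is a class $\phi_x\in H^1(M;\Z)$ such that $A_{\phi_x}({\bf y})$ is $1$ if $x\in{\bf y}$, and $0$
otherwise. If every region is a disc with one marked point, then $\phi_x(\mu_a)$ is the sum of the signs of the
corners at $x$ of the region containing $z_a$.
\end{lemma}

\begin{pf}
No non-zero domain misses all the marked points, so the diagram is admissible and the differential is zero. Let
$N$ be a regular neighborhood of $\al\cup\be$. Attach the two-handles to $N\times I$. The result is a union of
balls, one for each $\al_i$ and one for each $\be_j$, glued along one disc $D_x$ for each $x\in\al_i\cap\be_j$.
Since every region is punctured, $\Si^\circ$ is obtained from $N$ by attaching bands, and $M$ is obtained by
adding a one-handle for each band. Hence $M$ is a handlebody.

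Let $\phi_x$ be dual to $D_x$. On a cycle in $\al\cup\be$ it counts, with sign, the passages from $\al$ to $\be$
at $x$. Applying this to the cycle joining two generators, and to the boundary of a region, gives the two
formulas, up to one overall sign convention.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:formula}]
Suppose that $\Gamma'$ extends $\Gamma$, has irreducible exterior, and has a monic class $\phi$. Forgetting
marked points and applying Theorem \ref{thm:bound} gives $g(\Gamma)\leq g(\Gamma')\leq W(\phi)$.

Conversely, take a diagram for $\Gamma$ of genus $g=g(\Gamma)$. If $g=0$, use $\Gamma'=\Gamma$ and $\phi=0$.
Otherwise, finger moves away from the marked points produce a point $x_i\in\al_i\cap\be_i$ for each $i$. Add a
marked point to each region which lacks one. By Lemma \ref{lem:marked} this defines an extension with irreducible
exterior. For $\phi=\sum\phi_{x_i}$, the number $A_\phi({\bf y})$ counts the points which ${\bf y}$ shares with
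${\bf x}=\{x_1,\ldots,x_g\}$. It lies between $0$ and $g$, and equals $g$ only for ${\bf y}={\bf x}$. As the
differential vanishes, $\phi$ is monic and $W(\phi)\leq g$. The statement about $Y$ is the case $k=0$.
\end{pf}

\section{String Links of Genus One}\label{sec:one}

\subsection{Classes of Width One}

\begin{lemma}\label{lem:bigons}
If $H_2(M)=0$ and $\Gamma$ has a genus one diagram, then it has one with exactly $\dim\HF(Y,\Gamma)$
intersection points.
\end{lemma}

\begin{pf}
Every diagram is admissible, as $H_2(M)=0$. Isotope $\al$ and $\be$ until they form no bigon in $\Si^\circ$.
Then any two of their lifts to the universal cover of $\Si^\circ$ meet at most once. A disc counted by the
differential would lift to this cover, so the differential is zero.
\end{pf}

A genus one diagram of $S^3$ has only discs as regions. There are thus finitely many with given numbers of
intersection points and marked points. Theorem \ref{thm:sutured} and the lemma give:

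\begin{cor}
If a string link in $D^2\times I$ has a monic class of width one, then only finitely many string links have the
same relatively indexed homology, and all of them have genus one.
\end{cor}

\begin{pf}[Proof of Theorem \ref{thm:simplex}]
Assume (ii). The torus has Euler characteristic zero, so the number of intersection points equals the number of
regions, which is $k+1$. By Lemma \ref{lem:marked}, this is the dimension of the homology. Also $\Si^\circ$
deformation retracts to $\al\cup\be$, whose first homology is generated by $\al$, $\be$, and the cycles joining
pairs of generators. This proves (i).

Assume (i). Since $\partial M$ has genus $k$, we have $b_1(M)=k+b_2(M)$. But $H_1(M)$ is generated by $k$
elements. Therefore $H_2(M)=0$, $H_1(M)\cong\Z^k$, and the homology is one dimensional at each point of an affine
basis. An affine function which is $1$ at one of these points and $0$ at the others gives a monic class of width
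one. By Theorem \ref{thm:sutured} and Lemma \ref{lem:bigons}, there is a genus one diagram with $k+1$
intersection points.

The map $H_1(\al\cup\be)\to H_1(\Si^\circ)$ is onto, because the differences of the indices generate
$H_1(\Si^\circ)/\langle\al,\be\rangle$. Both groups are free of rank $k+2$, so the map is an isomorphism and
$H_*(\Si^\circ,\al\cup\be)=0$. By excision, each region, with the discs about its marked points removed, has
trivial homology relative to its boundary along $\al\cup\be$. It is then an annulus with one boundary circle in
$\partial\Si^\circ$. This is (ii).
\end{pf}

\subsection{Recovering the Diagram}

\begin{pf}[Proof of Theorem \ref{thm:detect}]
We first isotope the diagram so that its regions are small. Identify $\Si$ with $\R^2/\Z^2$, and draw a fine grid
of $n$ horizontal and $n$ vertical circles missing the marked points. Cut a short gap in the interior of one grid
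edge on each circle, in such a way that no square has gaps in two sides. Any two systems of $n$ disjoint arcs in the
interior of $\Si^\circ$ are ambient isotopic. We may therefore isotope $\al$ to contain the $n$ horizontal arcs,
and $\be$ to contain the $n$ vertical arcs. Perturb the curves slightly to make them transverse. Each region now
lies in a small neighborhood of at most two adjacent squares. For large $n$, each region contains at most one
marked point, and it is a disc because $\al\cup\be$ is connected. Put a new marked point in every empty region.
This defines $S^+$.

Consider the cell decomposition dual to $\al\cup\be$. Its vertices are the marked points, and it has one
quadrilateral for each $x\in\al\cap\be$. We claim that its $1$-skeleton has no loops or double edges. Either would
give a simple closed curve of small diameter, which bounds a small disc and meets $\al\cup\be$ once or twice. Each
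of $\al$ and $\be$ meets such a curve an even number of times. So one of them misses the disc, and the other meets
it in a single arc. The two points then lie on the same edge of $\al\cup\be$, which is a contradiction.

It follows that each quadrilateral has four distinct vertices. By Lemma \ref{lem:marked}, the numbers
$\phi_x(\mu_a)$ are $+1$ at one pair of opposite vertices of the quadrilateral of $x$, $-1$ at the other pair, and
$0$ for all other $a$. Furthermore, a pair of labels which occurs as a side of some quadrilateral occurs in this
way exactly twice.

Now let $S'$ have the same relatively indexed homology as $S^+$. By Theorem \ref{thm:simplex}, it has a genus one
diagram $(\Si',\al',\be')$ whose regions are discs with one marked point each. Match each $x$ with the intersection
point $x'$ of the corresponding index. The indices form an affine basis, so they determine the classes of
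Lemma \ref{lem:marked}, and $\phi_{x'}(\mu_a)=\phi_x(\mu_a)$ for all $a$. Four of these numbers are non-zero, and
there are only four corners at $x'$. Hence the quadrilateral of $x'$ has the same labelled vertices, with the same
signs, as that of $x$.

In both diagrams each side must be glued to the only other side with the same labels. We obtain a homeomorphism
$\Si\to\Si'$ which preserves the labelled marked points and carries $\al\cup\be$ to $\al'\cup\be'$. It takes $\al$
to either $\al'$ or $\be'$. It also preserves the signs of the corners, so it preserves orientation in the first case
and reverses it in the second. Thus $S'$ is $S^+$ or its reverse.
\end{pf}

\section{String Links of Rank Three}\label{sec:three}

A sutured manifold is {\em reduced} if each incompressible product annulus is parallel to a component of $\ga$. It is
{\em horizontally prime} if each horizontal surface is parallel to $R_-$ or $R_+$; see \cite[Section 2]{Ju3}. Let $M$
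be the exterior of a $k$-stranded string link in $D^2\times I$. We need three more results.
\begin{enumerate}
\item[(D)] If a horizontal surface or an incompressible product annulus splits $M$ into $M_1$ and $M_2$, then
$SFH(M)\cong SFH(M_1)\otimes SFH(M_2)$ \cite[Section 8]{Ju2}. Compare the formulas for composites and string
satellites in \cite{Rob}.
\item[(E)] If $M$ is reduced and horizontally prime, then the indices in which the homology is non-zero span an affine
space of dimension $b_1(M)=k$ \cite[Theorem 3]{Ju3}.
\item[(F)] A knot in $S^3$ whose knot Floer homology has dimension at most three is the unknot or a trefoil
\cite{OS,HW}.
\end{enumerate}

For $a\neq b$, let $K_{ab}$ be the knot formed by the edges $a$ and $b$ of $\Theta(S)$. Let $\phi_{ab}$ be the class
which is $1$ on $\mu_a$, $-1$ on $\mu_b$, and $0$ on the other meridians. Forgetting the other marked points gives a
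diagram for $K_{ab}$, with Alexander grading $\pm A_{\phi_{ab}}$. So the Euler characteristic of $\HF(S)$, graded by
$A_{\phi_{ab}}$, is the Alexander polynomial of $K_{ab}$, up to a unit. The spectral sequence for removing a strand
\cite{Rob} gives $\dim\widehat{HFK}(K_{ab})\leq\dim\HF(S)$.

\begin{lemma}\label{lem:three}
If $\dim\HF(S)=3$, then $S$ has a genus one diagram.
\end{lemma}

\begin{pf}
We induct on $k$. For $k=1$ the claim follows from (F). Let $k\geq2$. Since $3$ is prime, (D) and (A) show that in any
splitting as in (D) one piece is a product. In particular, $M$ is horizontally prime.

\medskip\noindent{\bf Case I: $M$ is not reduced.}
Take an incompressible product annulus which is not parallel to a component of $\ga$. Capping it with discs in the
two vertex balls gives a sphere, which divides $S^3$ into two balls. The annulus therefore splits $M$ into two pieces.
Each is again the exterior of a string link in $D^2\times I$, in which the opposite ball serves as a single edge. One
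piece, $M_2$, is a product, and the other, $M_1$, has three dimensional homology. As the annulus is not parallel into
$\ga$, the piece $M_2$ contains at least two components of $\ga$. Thus $M_1$ has fewer strands than $M$, and has a
genus one diagram by induction. Gluing $M_2$ back replaces one marked point by several in the same region.

\medskip\noindent{\bf Case II: $M$ is reduced.}
By (E), $k=2$ and the homology lies in three affinely independent indices $x$, $y$, $z$. The total Euler characteristic
is $1$, so we may assume that $x$ and $y$ have even grading and $z$ has odd grading. Consider the injective homomorphism
$$\iota:H^1(M;\Z)\to\Z^2,\qquad\iota(\phi)=\big(\phi(x-z),\,\phi(y-z)\big).$$
If $\iota(\phi_{ab})=(m,n)$, then $K_{ab}$ has Alexander polynomial $t^m+t^n-1$, up to a unit. By (F) this polynomial is
$1$ or $t-1+t^{-1}$. Hence $m=0$, or $n=0$, or $(m,n)=\pm(1,-1)$.

The classes $\phi_{01}$, $\phi_{12}$, $\phi_{20}$ are pairwise independent, so each of the three possibilities occurs
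exactly once. Their sum is zero, so their images are $\pm(0,1)$, $\pm(1,0)$ and $\pm(1,-1)$. Thus $\iota$ is an
isomorphism, which means that $x-z$ and $y-z$ generate $H_1(M)$. Theorem \ref{thm:simplex} now provides the diagram.
\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:three}]
Let $\dim\HF(S)=3$. By Lemmas \ref{lem:three} and \ref{lem:bigons}, $S$ has a genus one diagram with three intersection
points. As the diagram describes $S^3$, exactly two of them have the same sign. Cutting along $\al$ therefore gives an
annulus in which $\be$ consists of one spanning arc and one returning arc on each side. Number the points of $\al$ so that
one returning arc joins $1$ to $2$. Since $\be$ is connected, the other joins $3$ to either $1$ or $2$. The twisting of
the spanning arc can be removed by Dehn twists along $\al$. So there are two diagrams, mirror images of one another,
and they are the two trefoil diagrams.

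If a bigon is unmarked, it can be removed, and the homology has dimension one. If both are marked, the differential
vanishes, as in Lemma \ref{lem:bigons}. This proves the first statement.

Each diagram has an orientation preserving involution which exchanges the two sides of the annulus, preserves $\al$ and
$\be$, and exchanges the bigons. Hence $S_\pm(I,J)=S_\pm(J,I)$. The knot $K_{ab}$ is a trefoil if $\{a,b\}$ meets both $I$
and $J$, and is trivial otherwise. The Euler characteristic thus determines the unordered pair $\{I,J\}$. Exactly one
generator has odd absolute grading, and passing to the mirror image negates the gradings \cite{Rob}. The sign of this odd
grading therefore separates $S_+(I,J)$ from $S_-(I,J)$. Finally, there are $\frac12(3^{k+1}-2\cdot2^{k+1}+1)$ unordered
pairs $\{I,J\}$, and two string links for each.
\end{pf}

\begin{thebibliography}{99}

\bibitem{Alt} I. Altman, {\em The sutured Floer polytope and taut depth-one foliations},
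Algebr. Geom. Topol. 14 (2014), 1881--1923.

\bibitem{AFJ} I. Altman, S. Friedl and A. Juh\'asz, {\em Sutured Floer homology, fibrations,
and taut depth one foliations}, arXiv:1312.0823.

\bibitem{BM} K. Baker and F. Manjarrez-Guti\'errez, {\em Morse-Novikov numbers, tunnel numbers,
and handle numbers of sutured manifolds}, arXiv:2209.13124.

\bibitem{BS} J. Baldwin and S. Sivek, {\em Floer homology and non-fibered knot detection},
Forum Math. Pi 13 (2025).

\bibitem{BD} F. Binns and S. Dey, {\em Floer homology, clasp-braids and detection results},
arXiv:2405.11224.

\bibitem{FJR} S. Friedl, A. Juh\'asz and J. Rasmussen, {\em The decategorification of sutured
Floer homology}, J. Topol. 4 (2011), 431--478.

\bibitem{Gab} D. Gabai, {\em Foliations and the topology of 3-manifolds II},
J. Differential Geom. 26 (1987), 461--478.

\bibitem{HW} M. Hedden and L. Watson, {\em On the geography and botany of knot Floer homology},
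Selecta Math. 24 (2018), 997--1037.

\bibitem{Ju1} A. Juh\'asz, {\em Holomorphic discs and sutured manifolds},
Algebr. Geom. Topol. 6 (2006), 1429--1457.

\bibitem{Ju2} A. Juh\'asz, {\em Floer homology and surface decompositions},
Geom. Topol. 12 (2008), 299--350.

\bibitem{Ju3} A. Juh\'asz, {\em The sutured Floer homology polytope},
Geom. Topol. 14 (2010), 1303--1354.

\bibitem{LY} Z. Li and F. Ye, {\em Guts of nearly fibered knots}, preprint (2022).

\bibitem{Ni} Y. Ni, {\em Knot Floer homology detects fibred knots},
Invent. Math. 170 (2007), 577--608.

\bibitem{OS} P. Ozsv\'ath and Z. Szab\'o, {\em Holomorphic disks and genus bounds},
Geom. Topol. 8 (2004), 311--334.

\bibitem{Rob} L. Roberts, {\em Heegaard-Floer homology and string links}, arXiv:math/0607244.

\bibitem{Rou} R. Roussarie, {\em Plongements dans les vari\'et\'es feuillet\'ees et
classification de feuilletages sans holonomie}, Publ. Math. IH\'ES 43 (1974), 101--141.

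\bibitem{Thu} W. Thurston, {\em A norm for the homology of 3-manifolds},
Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

\bibitem{Wal} F. Waldhausen, {\em On irreducible 3-manifolds which are sufficiently large},
Ann. of Math. 87 (1968), 56--88.

\end{thebibliography}
\end{document}
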